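\documentclass[letterpaper,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ln}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Teleportation of continuous variable polarisation states with
the fewest squeezed beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Known schemes teleport continuous variable polarisation states
perfectly with four squeezed beams, and with fidelity
$2\sqrt2/3\approx0.943$ with three.  We determine how many beams are
required.  If non-Gaussian detectors are available, we show that two
squeezed beams, passive optics and feedforward give a fidelity
arbitrarily close to one, deterministically, and that one beam does
not.  With homodyne detectors four beams are necessary.  The optimal
fidelities for zero to three squeezed beams are then exactly
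$1/\sqrt6$, $2/3$, $\sqrt{2/3}$ and $2\sqrt2/3$, and three beams in any
quantum state whatever cannot reach $0.957$, even with adaptive
measurements.  For $n$ modes the two thresholds are $n$ and $2n$ beams.
\end{abstract}

\maketitle

\section{Introduction}

In quantum teleportation \cite{Bennett}, shared entanglement and a
classical message take the place of a quantum channel.  The standard
protocol for optical quadratures consumes two squeezed beams per mode
\cite{BK,Furusawa}, and therefore four for the two modes of a polarised
beam.  A polarisation state, however, has only three non-commuting
Stokes operators \cite{Korolkova}.  This led Doli\'nska {\it et al.}
\cite{Dolinska} to ask whether three squeezed beams would do.  Their
best three-beam scheme, biased entanglement teleportation (BET), reaches
a fidelity of $2\sqrt2/3$.  It was optimised within one optical layout,
so the question itself was left open.

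Related savings have been studied for a single mode.  One squeezed beam
gives fidelity $1/\sqrt2$ in the standard layout \cite{vanLoock}, and
the value $\sqrt{2/3}$ appears in schemes based on non-demolition
coupling \cite{Horoshko,Mista}.  Unit fidelity can be restored with
parametric amplifiers at both stations \cite{Biased}, but the receiver's
amplifier is then a further squeezer acting on the output light.
Cochrane and Ralph \cite{Cochrane} tailored the standard protocol to
coherent states on a line.  Non-Gaussian teleporters use many single
photons \cite{Andersen} or a pair of grid states \cite{Walshe}.  We know
of no scheme that approaches unit fidelity deterministically with one
nonclassical beam per mode and a passive receiver, and of no bound on
the three-beam fidelity that covers all layouts.  Both are given here.

Sections II and III fix the input states, the allowed operations and
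the figure of merit, and state the results.  Section IV describes a
teleporter fed by a single nonclassical beam.  In Section V we change
its detection and obtain perfect polarisation teleportation from two
squeezed beams.  Sections VI and VII prove the limits for squeezed light
and for arbitrary light, and Section VIII concludes.

\section{Background}

We use the quadratures $x=a+a^\dagger$ and $p=i(a^\dagger-a)$, whose
vacuum variance is one.  The vector $R=(x_H,p_H,x_V,p_V)^T$ of the
horizontal and vertical modes obeys $[R_j,R_l]=2i\Omega_{jl}$, and every
covariance matrix $C$ obeys $C+i\Omega\ge0$.

For a bright, vertically polarised carrier, the fluctuations of the
Stokes operators $S_1$, $S_2$ and $S_3$ are proportional to $x_V$, $x_H$
and $p_H$.  As in Ref.~\cite{Dolinska}, a polarisation signal is
therefore a two-mode coherent state
\begin{equation}
|\alpha\rangle=|\alpha_H\rangle|\alpha_V\rangle,\qquad
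\alpha_H\in\mathbb C,\quad\alpha_V\in\mathbb R .
\label{alphabet}
\end{equation}
An $n$-mode Gaussian state $\rho$ with covariance $C$ satisfies
\begin{equation}
\langle\alpha|\rho|\alpha\rangle\le 2^n/\sqrt{\det(I+C)},
\label{overlap}
\end{equation}
with equality when the mean amplitudes agree.

One determinant inequality will be used twice.  Let $\Gamma$ be real and
symmetric, with diagonal blocks $\Gamma_1$ of any size and $\Gamma_2$ of
size two, and let $\Gamma+i(0\oplus\Omega)\ge0$.  Then
\begin{equation}
\det(I+\Gamma)\ge2+\Tr\Gamma_2+4\Tr\Gamma_1 .
\label{det}
\end{equation}
Indeed, $\det(I+\Gamma)$ is the sum of the principal minors of $\Gamma$,
all of which are non-negative.  Those with no index in the first block
sum to $\det(I+\Gamma_2)\ge2+\Tr\Gamma_2\ge4$.  Those with exactly one
such index $j$ sum to $\Gamma_{jj}\det(I+\gamma_j)$, where $\gamma_j$ is
the Schur complement obtained by eliminating $j$.  Since
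$\gamma_j+i\Omega\ge0$, this is at least $4\Gamma_{jj}$.

\section{Resources and figure of merit}

A {\it $k$-beam scheme} starts from the input, $k$ source modes and any
number of vacuum modes.  It consists of finitely many rounds of passive
linear optics, displacements and destructive measurements.  Every
setting may depend on all earlier results, and no run is rejected.  These
are the free operations in the resource theory of nonclassicality of
Yadin {\it et al.} \cite{Yadin}; the counting of squeezers as a resource
goes back to Braunstein \cite{Irreducible}.  The sender (Alice) and the
receiver (Bob) communicate classically once the input has arrived.  Our
upper bounds use only one consequence of this, namely that no optical
path leads from the input to the output.

We call a scheme {\it homodyne} if all its detectors measure
quadratures.  This covers all Gaussian measurements, including those
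built with internal squeezers, since each can be performed by a passive
network followed by unbalanced dual homodyne detection.  In a {\it
general} scheme any destructive measurement is allowed.

The figure of merit is the fidelity for an unknown signal.  If $\Phi$ is
the channel realised by the scheme,
\begin{equation}
\F=\limsup_{\sigma\to\infty}\,\mathbb E_\sigma\,
\langle\alpha|\Phi(|\alpha\rangle\langle\alpha|)|\alpha\rangle ,
\end{equation}
where the means of the modulated quadratures are independent normal
variables of variance $\sigma^2$.  At unity gain this is the fidelity of
Ref.~\cite{Dolinska}.  Table~\ref{results} states our results for the
states (\ref{alphabet}).

\begin{table}[ht]
\caption{Supremum of the polarisation fidelity over all $k$-beam
schemes, with no limit on the degree of squeezing.  In the last row the
upper bounds hold for any light, and the value 1 is approached with
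squeezed vacua.  The exact form of the bound $0.957$ is $20/\sqrt{437}$.}
\label{results}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$k$ & 0 & 1 & 2 & 3 & 4\\ \hline
Homodyne, & & & & & \\
\ Gaussian light & $1/\sqrt6$ & $2/3$ & $\sqrt{2/3}$ & $2\sqrt2/3$ & 1\\
\ any light & $1/\sqrt6$ & $<0.957$ & $<0.957$ & $<0.957$ & 1\\
General & $<0.957$ & $<0.957$ & 1 & 1 & 1
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Single-beam teleporter scheme}

Consider one input mode, and two identical beamsplitters with real
coefficients $s$ and $c$, where $s^2+c^2=1$.  The first mixes a source
beam $G$ with a vacuum $U$, and sends beam $A$ to Alice and beam $B$ to
Bob.  Alice mixes $A$ with the input on the second, obtaining beams $M$
and $E$:
\begin{align}
a_B&=s\,a_G+c\,a_U, & a_A&=c\,a_G-s\,a_U,\nonumber\\
a_M&=s\,a_{\rm in}+c\,a_A, & a_E&=c\,a_{\rm in}-s\,a_A .
\end{align}
Bob needs to displace his beam by $\Delta_x=x_{\rm in}-x_B$ and
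$\Delta_p=p_{\rm in}-p_B$.  Each of Alice's beams carries these
quantities, since
\begin{equation}
x_M=x_G+s\Delta_x,\qquad x_E=x_U+c\Delta_x ,
\label{ports}
\end{equation}
and likewise for $p$.

Suppose that $G$ is squeezed, with variance $V_{\rm SQ}$ in $p$.  Alice
measures $x_E$ and $p_M$, and Bob adds $x_E/c$ and $g\,p_M/s$ to his
quadratures.  The gains are $1$ and $g$, and for a coherent input the
output variances are
\begin{align}
V_x&=1+1/c^2,\nonumber\\
V_p&=g^2+(1-g)^2c^2+[(1-g)s+g/s]^2V_{\rm SQ}.
\end{align}
Let $V_{\rm SQ}\to0$ and then $s\to0$.  By Eq.~(\ref{overlap}), $g=1$
gives fidelity $\sqrt{2/3}$ for all coherent states.  The choice $g=1/2$
gives $2\sqrt2/3$ for real amplitudes, which is the BET limit
\cite{Dolinska}.

With no squeezing, measurement and re-preparation give $1/2$ for the
horizontal mode and $\sqrt{2/3}$ for the vertical mode \cite{Cochrane}.
Two squeezed beams teleport either mode perfectly.  Spending the first
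two beams on the horizontal mode and the next two on the vertical mode
attains every entry in the first row of Table~\ref{results}.

\section{Modular teleporter scheme}

The remaining noise has a simple origin in Eq.~(\ref{ports}).  A
squeezed beam $G$ is quiet in one quadrature only, so the other
component of $\Delta$ must be read from $E$, on top of vacuum noise.
Grid states \cite{GKP} are quiet in both quadratures, up to a period.
They have been proposed for sensing \cite{Sensor} and correcting
\cite{Noh} small displacements for this reason.  We use one here to read
both components of $\Delta$ from $M$, and use $E$ only to select the
period.

Write $\{y\}$ for the residue of $y$ modulo $2\sqrt\pi$ in
$[-\sqrt\pi,\sqrt\pi)$.  The observables $\{x\}$ and $\{p\}$ commute, and
their joint spectrum is the whole square \cite{Zak}.  Hence, for every
$0<\delta<\sqrt\pi$, there is a normalised state in which
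\begin{equation}
|\{x_G\}|\le\delta,\qquad|\{p_G\}|\le\delta
\label{grid}
\end{equation}
with certainty.  We take $G$ in such a state.

Alice measures $\{x_M\}$ and $\{p_M\}$.  She also heterodynes $E$, which
means that she measures $x_E+x_{U'}$ and $p_E-p_{U'}$ with $U'$ another
vacuum.  This supplies the coarse estimate
\begin{equation}
\tilde\Delta_x=\frac{x_E+x_{U'}}{c}=\Delta_x+\eta_x,\qquad
\eta_x=\frac{x_U+x_{U'}}{c},
\end{equation}
and similarly $\tilde\Delta_p$, with $\eta_p=(p_U-p_{U'})/c$.  Bob adds
$\tilde\Delta_x+\{x_M-s\tilde\Delta_x\}/s$ to $x_B$, a quantity that
depends on $x_M$ only through $\{x_M\}$.  He treats $p_B$ in the same
way.  Equation (\ref{ports}) gives
\begin{equation}
x_{\rm out}=x_{\rm in}+n_x,\qquad
n_x=\eta_x+\{x_G-s\eta_x\}/s ,
\end{equation}
and its counterpart for $p$.  The observables $\{x_G\}$, $\{p_G\}$,
$\eta_x$ and $\eta_p$ commute and do not involve the input.  The channel
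is therefore exactly a random displacement by $(n_x,n_p)$, with a
distribution that is the same for all input states.

If $s|\eta_x|<\sqrt\pi-\delta$, the vacuum noise cancels and
$n_x=\{x_G\}/s$.  As $\eta_x$ is normal with variance $2/c^2$, this
condition fails with probability at most
$\exp[-c^2(\sqrt\pi-\delta)^2/4s^2]$.  A displacement leaves a coherent
state with overlap $\exp[-(n_x^2+n_p^2)/4]$.  The fidelity per mode thus
obeys
\begin{equation}
1-\F_1\le\frac{\delta^2}{2s^2}
+2\exp\!\left[-\frac{c^2(\sqrt\pi-\delta)^2}{4s^2}\right].
\label{modular}
\end{equation}
The right side vanishes for $\delta=s^2\to0$.  Two such teleporters, one
for each polarisation mode, give $\F=\F_1^2\to1$.  For example,
$s^2=0.1$ and $\delta=0.03$ already give $\F>0.98$.  Bob performs only
displacements, as in the BET scheme.

It remains to obtain each grid state from a single squeezed beam.  With
heralding this can be done by photon subtraction \cite{Fiurasek}, but
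failed attempts would consume further beams.  We now show that general
detectors make heralding unnecessary: {\it one sufficiently squeezed
vacuum can be converted deterministically into any given single-mode
state $\psi$, to any accuracy.}  The idea is to arrange that a failed
attempt returns a squeezed vacuum.

Let $\mathcal T_\tau$ add normal noise of variance $\tau$ to $x$, and
let $P_\rho$ be the distribution of $p$ in the state $\rho$.  We first
note that
\begin{equation}
\limsup_{\tau\to\infty}\|\mathcal T_\tau(\rho-\rho')\|_1
\le\|P_\rho-P_{\rho'}\|_1 .
\label{twirl}
\end{equation}
To see this, let $\mathcal M$ measure in the family of displaced
squeezed vacua with variance $\epsilon$ in $p$, and prepare the state
found.  It adds noise $2/\epsilon$ to $x$ and $2\epsilon$ to $p$.  Thus
$\mathcal T_\tau\mathcal M\rho-\mathcal T_{\tau+2/\epsilon}\rho$ tends to
zero with $\epsilon$, uniformly in $\tau$.  The norm of
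$\mathcal T_\tau\mathcal M(\rho-\rho')$ is at most the $L^1$ distance of
the two outcome densities after convolution in $x$.  As $\tau\to\infty$
this tends to the distance of their $p$ marginals, which is at most
$\|P_\rho-P_{\rho'}\|_1$.

By approximation we may take $P_\psi$ bounded and compactly supported.
Then $\kappa P_\psi\le P_{\rm vac}$ for some $0<\kappa<1$.  Define
\begin{equation}
\rho'=\kappa|\psi\rangle\langle\psi|+\int dy\,
[P_{\rm vac}(y)-\kappa P_\psi(y)]\,\rho_{V',y},
\end{equation}
where $\rho_{V',y}$ is a squeezed vacuum of variance $V'$ in $p$,
displaced to $p=y$.  As $V'\to0$, $P_{\rho'}\to P_{\rm vac}$ in $L^1$.
By Eq.~(\ref{twirl}), for any small enough $V'$ we can fix $\tau$ so that
$\mathcal T_\tau\rho'$ is as close as we wish to
$\mathcal T_\tau|0\rangle\langle0|$, which is the Gaussian state with
variances $(1+\tau,1)$.

Now send a squeezed vacuum through a beamsplitter of transmittivity
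$\tau V_{\rm SQ}/(1-V_{\rm SQ})$.  The transmitted beam has variances
$(1+\tau,1-\tau V_{\rm SQ})$, so for small $V_{\rm SQ}$ it is close to
$\mathcal T_\tau\rho'$.  By Uhlmann's theorem \cite{Uhlmann}, the joint
state of the two beams is close to a purification of
$\mathcal T_\tau\rho'$.  A measurement on the purifying system can
realise any decomposition of a state \cite{HJW}.  We choose the
decomposition into displaced copies of $\psi$ and of $\rho_{V',0}$,
measure the reflected beam, and undo the displacement reported.

Up to an error $\varepsilon$ as small as we please, this round yields
$\psi$ with probability $\kappa$ and a squeezed vacuum of variance $V'$
otherwise, and we know which.  In the second case we repeat.  Choosing
the variances for $J$ rounds from the last to the first, the total error
is at most $(1-\kappa)^J+J\varepsilon$, which proves the claim.

Consequently two squeezed beams suffice for $\F\to1$, and $n$ squeezed
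beams suffice for $n$ modes.

\section{Optimal homodyne schemes with squeezed beams}

We next prove that no homodyne scheme with $k$ Gaussian source modes
exceeds the first row of Table~\ref{results}.  The source may be mixed
or entangled, and the network may couple the two polarisations.

Fix a complete measurement record.  It fixes all settings, so the same
conditional state arises from a non-adaptive network.  In that network
the signal, the measured quadratures $m$ and the Wigner variables $R_B$
of the output ports are jointly Gaussian.  Given the record, the output
displaced back by the signal is then Gaussian.  Its covariance $C$ equals
the unconditional one obtained with a suitable linear feedforward
$R_B+Zm$.  Omitting constants, write
\begin{equation}
R_B=N_BR_0,\qquad Zm=XR_{\rm in}+N_mR_0 ,
\end{equation}
where $R_0$ collects the source and vacuum quadratures and has
covariance $\Sigma$.  Let $f$ and $e$ be the unit vectors along $x_V$
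and $p_V$, and put $\Pi=I-ee^T$, $N=N_B+N_m$ and $Y=N\Sigma N^T$.  Then
\begin{equation}
C=XX^T+Y+\sigma^2(X-I)\Pi(X-I)^T .
\label{cov}
\end{equation}

Three constraints follow.  First, the output commutators require
\begin{equation}
Y+i(\Omega-X\Omega X^T)\ge0 .
\label{c1}
\end{equation}
Second, a passive network is orthogonal and $R_B$ has no input
component, so $N_BN_B^T=I$ and $N_BN_m^T=0$.  Hence $NN^T\ge I$.  The
matrix $\Sigma$ has at most $k$ eigenvalues below one, since otherwise
some source mode would be squeezed in both quadratures.  Taking the
vectors $\xi$ for which $N^T\xi$ is orthogonal to those eigenvectors,
\begin{equation}
\xi^TY\xi\ge|\xi|^2\ \text{ on a subspace of dimension }4-k .
\label{c2}
\end{equation}
Third, the measured quadratures commute, so
$N_m\Omega N_m^T=-X\Omega X^T$.  For $k=0$ this gives
\begin{equation}
Y-I+iX\Omega X^T=N_m(I-i\Omega)N_m^T\ge0 .
\label{c3}
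\end{equation}

Along any sequence $\sigma\to\infty$ for which $\det(I+C)$ stays
bounded, $X$ and $Y$ stay bounded and $(X-I)\Pi\to0$.  The constraints
are closed, so it is enough to treat the limit points.  These have
$X=\Pi+ye^T$ for some vector $y$.  By Eq.~(\ref{overlap}) we must show
that
\begin{equation}
\mathcal D=\det[{\rm diag}(2,2,1,1)+\Gamma],\quad
\Gamma=ff^T+yy^T+Y,
\end{equation}
is at least $18$, $24$, $36$ and $96$ for $k=3,2,1$ and $0$, because
$\F\le4/\sqrt{\inf\mathcal D}$.  Here
$X\Omega X^T=(\Omega\oplus0)+fy^T-yf^T$.  Adding
$(f-iy)(f-iy)^\dagger$ to Eq.~(\ref{c1}) shows that
$\Gamma+i(0\oplus\Omega)\ge0$.  Subscripts $H$ and $V$ denote diagonal
blocks below.

{\it Three beams.}  After rescaling the horizontal block,
Eq.~(\ref{det}) reads $\mathcal D\ge8+4\Tr\Gamma_V+8\Tr\Gamma_H$.  Let
$\lambda_1\ge\lambda_2$ be the eigenvalues of $Y_V$, and let $g=e^Ty$.
Equation (\ref{c1}) gives $\lambda_1\lambda_2\ge(1-g)^2$, so that
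$(1+\lambda_1)(g^2+\lambda_2)\ge1$ by the Cauchy--Schwarz inequality.
Therefore
\begin{equation}
\Tr\Gamma_V\ge1+\lambda_1+\frac1{1+\lambda_1}
\ge\frac52+\frac34(\lambda_1-1).
\end{equation}
The largest eigenvalue of $Y$ is at most $\lambda_1+\Tr Y_H$, and is at
least one by Eq.~(\ref{c2}).  Since $\Gamma_H\ge Y_H$, we obtain
$\mathcal D\ge18+5\Tr Y_H\ge18$.

{\it Two beams and one beam.}  Let $\gamma$ be the Schur complement of
$\Gamma_H$ in $\Gamma$.  Then $\Gamma\ge0\oplus\gamma$ and
$\gamma+i\Omega\ge0$.  The matrix $C_0=2I\oplus(I+\gamma)$ has
$\det C_0\ge16$, and we take eigenvalues relative to it.  Those of
$C_1={\rm diag}(2,2,1,1)+\Gamma$ are all at least one, and their product
is $\mathcal D/\det C_0$.  Those of $C_2={\rm diag}(3,3,3,2)$ are
$\frac32,\frac32,\beta_1,\beta_2$, where $\beta_1\beta_2\det C_0=24$.

By Eq.~(\ref{c2}), $C_1\ge C_2$ on a subspace of dimension $4-k$.  By the
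min--max principle, the largest $4-k$ eigenvalues of $C_1$ are then no
smaller, term by term, than the smallest $4-k$ of $C_2$.  If the latter
include both $\beta_1$ and $\beta_2$, then
$\mathcal D\ge24(3/2)^{2-k}$.  If not, they include $\frac32$ at least
$3-k$ times, and $\mathcal D\ge16(3/2)^{3-k}$.  Either way we find $24$
for $k=2$ and $36$ for $k=1$.

{\it No beams.}  Now $C_1\ge C_2+Y'$ with $Y'=Y-I\ge0$, and
$Y'_H+i\Omega\ge0$ by Eq.~(\ref{c3}).  Hence
$\mathcal D\ge54\det(I+Y'_H/3)\ge54(4/3)^2=96$.

In particular, the BET value is the optimum over all homodyne schemes
with three squeezed beams.

\section{Limits for arbitrary light}

Section V might suggest that non-Gaussian light with nonlinear
feedforward could replace the fourth beam even with homodyne detectors.
We show that it cannot.  {\it For any state of at most three source
modes, a homodyne scheme has}
\begin{equation}
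\F\le20/\sqrt{437}<0.957 .
\label{any}
\end{equation}
{\it The same bound holds for general schemes with at most one source
mode.}  Covariance matrices no longer describe the scheme.  We instead
bound the contribution of each measurement record separately, as is done
for classical benchmarks \cite{Hammerer}.

\subsection{A relation obeyed in every run}

We allow $n$ input modes.  By convexity and continuity we may take the
source to be pure, with bounded photon number.  We may also assume that
every discarded mode is measured.  A record then defines a Kraus
operator $K$ from input to output.  For its settings, the output and
detected modes are
\begin{equation}
a_{\rm out}=Ta_{\rm src}+\cdots,\quad
a_{\rm det}=U_1a_{\rm in}+U_2a_{\rm src}+\cdots,
\end{equation}
where the dots stand for constants and annihilation operators of vacuum
modes.  Phases are chosen so that the detectors measure $x_{\rm det}$.

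All of the input light is detected.  Hence $U_1^\dagger U_1=I$ and, up to
a constant, $a_{\rm in}^\dagger=U_1^T(x_{\rm det}-a_{\rm det})$.  For
$v,w\in\mathbb C^n$ put $w'=-U_1^TU_1w$.  With a bilinear dot product,
\begin{align}
&v\cdot a_{\rm out}-w\cdot a_{\rm in}^\dagger+w'\cdot a_{\rm in}\\
&\quad=(T^Tv+U_2^TU_1w)\cdot a_{\rm src}-(U_1w)\cdot x_{\rm det}+\cdots.
\nonumber
\end{align}
The source drops out if $(v,w)$ satisfies $k$ linear equations.  What
remains on the right is a number $\zeta$, once the record and the vacua
are inserted.  On a space of pairs $(v,w)$ of dimension at least $2n-k$
we therefore have
\begin{equation}
\Ln K\equiv(v\cdot a)K-K(w\cdot a^\dagger-w'\cdot a)=\zeta K,
\label{null}
\end{equation}
with $|w'|\le|w|$.  For general detectors and $k<n$ the same relation
holds with $w=w'=0$, because $T^Tv=0$ has a nonzero solution.  Both
claims thus concern Kraus operators that obey Eq.~(\ref{null}) for some
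$(v,w)\ne0$, which may depend on the record.

To normalise them, replace $K$ by $K\Theta$, where
$\Theta=\theta^{\hat n}$, $\hat n$ is the total photon number and
$0<\theta<1$.  For almost every record this is a Hilbert--Schmidt
operator.  It obeys Eq.~(\ref{null}) with $w/\theta$ and $\theta w'$, so
we may assume that $|w'|<|w|$ unless $w=0$.

Return to $n=2$, and let $d\alpha=d^2\alpha_H\,d\alpha_V/2\pi^2$.  Then
$\int d\alpha\,|\alpha\rangle\langle\alpha|=P_{\rm vac}(p_V)$.  Fix
$t=1/20$, and let $\Lambda$ be the normal density of variance $1/(1-t)$,
evaluated at the operator $p_V$.  We will prove that every
Hilbert--Schmidt operator of the above kind satisfies
\begin{equation}
\int d\alpha\,|\langle\alpha|K|\alpha\rangle|^2
\le\frac{20}{\sqrt{437}}\,\Tr(K\Lambda K^\dagger).
\label{kraus}
\end{equation}

This implies Eq.~(\ref{any}).  Applied to $K\Theta$ and summed over
records, the left side becomes
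\begin{equation}
\int d\alpha\,e^{-(1-\theta^2)|\alpha|^2}
\langle\alpha|\Phi(|\theta\alpha\rangle\langle\theta\alpha|)
|\alpha\rangle .
\end{equation}
The trace on the right becomes $\Tr\Theta\Lambda\Theta$.  This is at most
$\int d\alpha\,e^{-(1-\theta^2)|\alpha|^2}$, since $\Lambda$ arises from
$\int d\alpha\,|\alpha\rangle\langle\alpha|$ by giving $\alpha_V$ a
random imaginary part.  Replacing the target $|\alpha\rangle$ by
$|\theta\alpha\rangle$ changes each fidelity by at most
$(1-\theta)|\alpha|$, whose average is $O(\sqrt{1-\theta})$.  Letting
$\theta\to1$ gives Eq.~(\ref{any}).

\subsection{Reduction to Gaussian operators}

Regard $\Psi=K\Lambda^{1/2}$ as a four-mode state vector, normalised so
that $\Tr K\Lambda K^\dagger=1$.  For the horizontal mode define the
normal operator $u\Psi=a_H\Psi-\Psi a_H$.  A displacement $D(z)$ is an
eigenvector of $u$ with eigenvalue $z$, and
$\langle\alpha_H|D(z)|\alpha_H\rangle$ is $e^{-|z|^2/2}$ times a plane
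wave.  By Plancherel's theorem, the integral over $\alpha_H$ in
Eq.~(\ref{kraus}) produces the operator $e^{-u^\dagger u}$.

For the vertical mode write $\Psi$ as a kernel $\Psi(p',p)$ in the output
and input momenta, and put $q=p'-p$.  The integral over $\alpha_V$
produces $\int dq\,|\int dp\,(h\Psi)(p+q,p)|^2$, where
\begin{align}
h(p',p)&=[2\pi(1-t)]^{-1/4}e^{-(p'^2+tp^2)/4},\nonumber\\
\int dp\,h(p+q,p)^2&=(1-t^2)^{-1/2}e^{-tq^2/2(1+t)} .
\end{align}
At fixed $q$, the function $h$ is proportional to the vacuum of the mode
\begin{equation}
b=(\partial_{p'}+\partial_p+p'/2+tp/2)/\sqrt{1+t},
\end{equation}
which commutes with $q$.  The left side of Eq.~(\ref{kraus}) is
therefore $\langle W\rangle/\sqrt{1-t^2}$, with
\begin{equation}
W=\exp\!\left[-u^\dagger u-\frac{tq^2}{2(1+t)}\right]
|0\rangle\langle0|_b .
\end{equation}

We now transfer $\Ln$ from $K$ to $\Psi$, using
$a=i(\partial_p+p/2)$.  Put
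\begin{equation}
d=w_V-w'_V,\quad\nu=w_V+w'_V,\quad\mu=v_V-d .
\end{equation}
After division by an overall factor $i$, the vertical part of $\Ln$ is
$v_V(\partial_{p'}+p'/2)+d\,\partial_p+[\nu+(1-t)d]p/2$.  It follows that
$[\Ln,\Ln^\dagger]=\ell=\ell_H+\ell_V$, where
\begin{align}
\ell_H&=|v_H|^2+\chi_H,\nonumber\\
\ell_V&=|d+\mu|^2+(1-t)|d|^2+\chi_V .
\end{align}
Here $\chi_H=|w_H|^2-|w'_H|^2$ and
$\chi_V=|w_V|^2-|w'_V|^2=\re\bar d\nu$.  We have $\chi_H+\chi_V\ge0$ and
$\ell>0$.  Thus $\Ln/\sqrt\ell$ is an annihilation operator, and
Eq.~(\ref{null}) says that one mode of $\Psi$ is in a coherent state.

Subject to this condition, the supremum of $\langle W\rangle$ is
approached by Gaussian vectors.  Indeed,
$W_\epsilon=W^{1/2}e^{-\epsilon\hat n}W^{1/2}$, with $\hat n$ the photon
number of the four modes, increases strongly to $W$ as $\epsilon\to0$.
It is a multiple of a Gaussian state, and so is its partial expectation
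in a coherent state of one mode.  By Williamson's normal form, the
leading eigenvector of the latter is Gaussian.  This gives a Gaussian
$\Psi_\epsilon$ obeying Eq.~(\ref{null}), with
$\langle W_\epsilon\rangle_\Psi\le\langle W\rangle_{\Psi_\epsilon}$.

Removing the mean of a Gaussian vector can only increase
$\langle W\rangle$, and leaves $\Ln\Psi=0$.  Then
$\langle W\rangle=2/\sqrt{\det(I+\Gamma)}$, where $\Gamma$ is the
covariance of the commuting variables $\sqrt2\re u$, $\sqrt2\im u$,
$q\sqrt{t/(1+t)}$ together with the quadratures of $b$.
Equation~(\ref{det}) gives
\begin{equation}
\langle W\rangle^{-2}\ge1+\mathcal E,\quad
\mathcal E=\Big\langle b^\dagger b+\frac{tq^2}{1+t}+2u^\dagger u
\Big\rangle .
\label{energy}
\end{equation}

\subsection{The fidelity bound}

If $O$ is linear in the quadratures, then
$[\Ln,O]=\langle\Ln^\dagger\Psi|O\Psi\rangle$ and
$\|\Ln^\dagger\Psi\|^2=\ell$.  Hence
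\begin{equation}
\ell\,\langle O^\dagger O\rangle\ge|[\Ln,O]|^2 .
\label{cs}
\end{equation}
Take $(O_1,O_2,O_3)=(\sqrt{1+t}\,b,\sqrt{1+t}\,b^\dagger,q)$.  For
$t=1/20$ the commutators $j_i=[\Ln,O_i]$ are
\begin{equation}
j=(-0.45d-0.5\nu,\ \mu+1.5d+0.5\nu,\ \mu)^T .
\end{equation}
All decimals in this subsection are exact.  The matrix
\begin{equation}
Q=\begin{pmatrix}0.95&0&-0.04\\0&0.05&0.04\\-0.04&0.04&0.05\end{pmatrix}
\end{equation}
is positive definite, and
$\sum Q_{il}O_i^\dagger O_l=(1+t)b^\dagger b+tq^2+0.0525$.  Applying
Eq.~(\ref{cs}) to its eigenvectors,
\begin{equation}
\ell\,\langle(1+t)b^\dagger b+tq^2+0.0525\rangle\ge j^\dagger Qj .
\label{vpart}
\end{equation}
Expanding the right side gives
\begin{align}
j^\dagger Qj={}&0.1525\,\ell_V+0.35\,\chi_V+|0.5\nu+0.13\mu|^2\nonumber\\
&+0.0075|d|^2+0.001\re\bar d\mu+0.0106|\mu|^2\nonumber\\
\ge{}&0.1525\,\ell_V+0.35\,\chi_V .
\end{align}
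For the horizontal mode we apply Eq.~(\ref{cs}) to $u$ and $u^\dagger$,
and use $|v_H|^2\le2|v_H+w'_H|^2+2|w'_H|^2$:
\begin{align}
2\ell\,\langle u^\dagger u\rangle&\ge|w_H|^2+|v_H+w'_H|^2\nonumber\\
&\ge0.1525\,\ell_H+0.35\,\chi_H .
\label{hpart}
\end{align}
Adding Eqs.~(\ref{vpart}) and (\ref{hpart}), and using
$\chi_H+\chi_V\ge0$, we find $(1+t)\mathcal E\ge0.1$.  By
Eq.~(\ref{energy}),
\begin{equation}
(1-t^2)\langle W\rangle^{-2}\ge0.95\times1.15=437/400 .
\end{equation}
This proves Eq.~(\ref{kraus}), and with it the remaining entries of
Table~\ref{results}.

\subsection{Modulation of all quadratures}

The method is sharp when the input is an arbitrary $n$-mode coherent
state.  {\it For $k\le2n$ source modes in any state, a homodyne scheme
then has}
\begin{equation}
\F\le(2/3)^{(2n-k)/2},
\label{full}
\end{equation}
{\it and this is the exact supremum for $n\le k\le2n$.}

In this case all modes are treated like the horizontal one, so that
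$\Lambda=I$ and $W=\exp(-\sum u_i^\dagger u_i)$.  The form
$\ell=|v|^2+|w|^2-|w'|^2$ is positive definite on the relations
(\ref{null}).  We can thus choose $r=2n-k$ of them with
$[\Ln_i,\Ln_l^\dagger]=\delta_{il}$.  They commute with each other, as
they have a common eigenvector.  The reduction to centred Gaussian
vectors is unchanged, and gives
$\langle W\rangle=\det(I+Y/2)^{-1/2}$, where $Y$ is the covariance of
the $2n$ commuting observables $O_l\in\{2\re u_i,2\im u_i\}$.

Let $J_{il}=[\Ln_i,O_l]$.  Bessel's inequality for the orthonormal
vectors $\Ln_i^\dagger\Psi$ gives $Y\ge J^\dagger J$.  Moreover
$JJ^\dagger\ge I$, because every combination $\Ln$ satisfies
\begin{equation}
\sum_l|[\Ln,O_l]|^2=2|w|^2+2|v+w'|^2\ge\ell ,
\end{equation}
where we used $|w'|\le|w|$.  So $Y$ has $r$ eigenvalues of at least one,
and Eq.~(\ref{full}) follows.  It is approached by sending $r$ modes
through the teleporter of Section IV with $g=1$, and the other $k-n$
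through standard teleporters.

\section{Conclusion}

The number of squeezed beams needed for perfect polarisation
teleportation is four with homodyne detectors and two with general
detectors.  In neither case does it equal the number of Stokes
operators.  For arbitrary coherent states of $n$ modes the numbers are
$2n$ and $n$, since the proof of Eq.~(\ref{full}) applies to general
detectors with $r=n-k$.  With homodyne detectors and squeezed light we
have also found the optimal fidelity for every smaller number of beams,
which shows that the value $2\sqrt2/3$ of Ref.~\cite{Dolinska} cannot be
improved in that setting.

The two-beam scheme moves part of the difficulty from the sources to the
detectors, and we do not claim that it is easier to build.  Modular
quadratures have been measured with an auxiliary qubit for trapped ions
\cite{Fluhmann,Valahu}, but Eq.~(\ref{any}) shows that passive optics
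and homodyne detection cannot do so without more nonclassical light.
The deterministic preparation of the grid states is an existence result,
and we have not estimated the squeezing that it needs.  Two questions
remain open.  One is where the three-beam homodyne optimum for
non-Gaussian light lies between $2\sqrt2/3$ and $20/\sqrt{437}$.  The
other is whether photon counters alone can lower the threshold of four
beams.

\end{document}
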